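\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Swan conductor for mod $p$ local systems on $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Swan conductor for $\F_p$-local systems on $p$-adic analytic curves, the case excluded from the theories of Huber and Ramero. It recovers the discriminant of a finite \'etale cover and is convex along annuli. Its slopes bound the multiplicative part of the first cohomology through an inequality of Grothendieck--Ogg--Shafarevich type. The construction uses the canonical Higgs field of a lift to characteristic zero.
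\end{abstract}

\maketitle

\section{Introduction}

\subsection{Swan conductors on $p$-adic curves}
Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$, which we enlarge so that $|C^\times|=\mathbb R_{>0}$. Let $X$ be a smooth analytic curve over $C$. For $\ell\neq p$, the wild ramification of an $\F_\ell$-local system on $X$ is measured by a conductor function with three basic properties:
\begin{enumerate}
\item[(a)] For the direct image of the constant sheaf under a finite \'etale map, it is the valuation of the discriminant.
\item[(b)] It is convex along annuli.
\item[(c)] Its slopes control the cohomology.
\end{enumerate}
Property (b) is due to L\"utkebohmert \cite{Lut} for discriminants and to Ramero \cite{Ram} in general. Property (c) is Huber's Grothendieck--Ogg--Shafarevich formula \cite{Hub}.

The problem treated here is to find such a conductor for $\ell=p$. There are two obstacles. First, the regular representation of a $p$-group over $\F_p$ is an iterated extension of trivial representations. No invariant that is additive in exact sequences can therefore satisfy (a), which rules out a construction by characters. Second, $H^1(X,\F_p)$ is infinite already when $X$ is a disc, so (c) has to be reformulated.

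\subsection{The conductor in terms of the Hitchin fibration}
Let $L$ be an $\F_p$-local system of rank $r$ on $X$. Let $x$ be a point of type $2$ with completed residue field $K$, and let $\KK$ be a completed algebraic closure of $K$. Near $x$ we can lift $L$ to a $\Z_p$-local system $\LL$ whose canonical Higgs field $\theta_\LL$ has non-zero determinant at $x$. Up to sign, this determinant is the last coordinate of the Hitchin fibration. We set
\begin{equation}\label{eq:def}
\sw_x(L):=\lambda\big(p\cdot H^1(K,\LL\otimes\O_\KK)\big)+\log|\det\theta_\LL|_x+r .
\end{equation}
Here $\lambda$ is the length of $\O_K$-modules, normalised by $\lambda(\O_K/p)=1$, and $\log|p|=-1$. Each of the first two terms depends on $\LL$, but their sum does not.

\begin{theorem}[Theorem \ref{t:indep}, Proposition \ref{p:properties}]\label{t:A}
The number $\sw_x(L)$ is finite and independent of the lift. Moreover:
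\begin{enumerate}
\item $\sw_x(L)\geq0$, with equality if $L$ is unramified at $x$.
\item For an extension $L$ of $L''$ by $L'$ we have $\sw_x(L)\geq\sw_x(L')+\sw_x(L'')$, with equality if it splits.
\item Let $f\colon Y\to X$ be finite \'etale and let $L$ have rank $r$ on $Y$. Then
\[\sw_x(f_*L)=\sum_{y\mapsto x}n_y\big(\sw_y(L)+r\delta_y\big),\]
where $n_y$ is the local degree and $\delta_y$ is the valuation of the different at $y$.
\end{enumerate}
\end{theorem}

The proof also gives an exact formula that is insensitive to the ramification of $L$. Write $\varpi^a$ for an element of $C$ of valuation $a$.

\begin{theorem}[Theorem \ref{t:indep}]\label{t:B}
For $0<a\leq1$, the module $\varpi^{a/p}H^1(K,L\otimes\O_\KK/\varpi^a)$ has length $r$.
\end{theorem}

\subsection{A Grothendieck--Ogg--Shafarevich inequality}
Call a class in $H^1(X,L)$ \emph{additive at $x$} if its image in $H^1(K,L\otimes\O_\KK/p)$ is killed by $\varpi^b$ for some $b<1$. Let $H^1(X,L)^{\mult}_x$ be the quotient by the additive classes. The terminology comes from constant coefficients, where this quotient detects the covers whose reduction at $x$ is a non-trivial $\mu_p$-torsor.

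\begin{theorem}[Theorems \ref{t:convex} and \ref{t:GOS}]\label{t:C}
Let $A$ be an open annulus with coordinate $T$, and let $x_t$ be the Gauss point with $\log|T|=t$. Let $L$ be an $\F_p$-local system of rank $r$ on $A$. Then $s(t):=\sw_{x_t}(L)$ is convex, and its one-sided derivatives satisfy
\[\dim_{\F_p}H^1(A,L)^{\mult}_{x_t}\leq s'_+(t)-s'_-(t)+\frac{p}{p-1}\,r .\]
\end{theorem}

In \S\ref{s:curves} we extend this to arbitrary vertices of a skeleton and deduce a Harnack inequality.

\begin{corollary}[Theorem \ref{t:curves}]\label{c:D}
Let $X$ be smooth, proper and connected, and let $x,y$ be points of type $2$. There is a constant $c$ such that every $\F_p$-local system $L$ on $X$ satisfies
\[|\sw_x(L)-\sw_y(L)|\leq c\cdot\operatorname{rk}L .\]
\end{corollary}

For comparison, the conductor of a representation of rank $r$ can be of size $r\log r$ (Example \ref{e:jordan}).

\subsection{Relation to other works}
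\begin{enumerate}
\item For $L=f_*\F_p$ our conductor is the discriminant function of \cite{Lut,Ram}, that is, the direct image of the different function of Cohen--Temkin--Trushin \cite{CTT}. To our knowledge, no convex extension of it to all $\F_p$-local systems was known.
\item Theorem \ref{t:C} is weaker than Huber's formula: it is an inequality, and it concerns only a quotient of $H^1$. It is closer in form to the bounds of Pink \cite{Pin} and Miller \cite{Mil} for $\F_p$-sheaves on algebraic curves in characteristic $p$.
\item The computation of $\O^+/p$-cohomology by a toric tower, and its almost finiteness, go back to Faltings. The use of Frobenius to constrain the elementary divisors of almost finitely generated modules appears in Scholze's proof of the primitive comparison theorem \cite[\S2, \S5]{Sch}. Theorem \ref{t:B} is a quantitative result of this kind at a Gauss point.
\item Achinger--H\"ubner--Lara--Stix \cite{AHLS} record the expectation that smooth proper rigid spaces over $\mathbb C_p$ have finitely generated fundamental groups. This would bound $H^1$ of $\F_p$-local systems linearly in the rank. Our estimates are one-dimensional, and they prove neither statement in higher dimension.
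\end{enumerate}

\subsection*{Notations}
\begin{enumerate}
\item We normalise $|p|=p^{-1}$, and logarithms of real numbers are to base $p$. The residue field of $C$ is $k$.
\item We choose elements $\varpi^a\in C^\flat$ of absolute value $p^{-a}$, multiplicatively in $a\in\mathbb R$. Their untilts have the same names.
\item We fix a compatible system of $p$-power roots of unity and suppress Tate twists.
\item Points of $X$ are Berkovich points. The unit ball of a normed space $M$ is $M^\circ$. Galois cohomology is continuous, and ``almost'' refers to the maximal ideal of $\O_C$.
\end{enumerate}

\section{Recollections on lengths and on the canonical Higgs field}

We work in two settings.

\begin{Setup}[pointwise Setup]\label{s:point}
Let $R=K$ be the completed residue field of a point $x$ of type $2$. A \emph{coordinate} at $x$ is a function $T$ with $|T|_x=1$ whose reduction is a separating transcendence basis of the residue field of $K$. It is a toric chart on an affinoid domain with good reduction and Shilov point $x$. We norm differentials by $|d\log T|_x=1$, which does not depend on the coordinate.
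\end{Setup}

\begin{Setup}[annulus Setup]\label{s:annulus}
Let $R$ be the ring of functions on a closed annulus with coordinate $T$. It is a principal ideal domain. Passing to a Gauss point $x_t$ and rescaling $T$ leads to Setup \ref{s:point}.
\end{Setup}

In both cases let $R_n=R[T^{1/p^n}]$ and let $R_\infty$ be the completed union. It is perfectoid and carries an action of $\Gamma=\gamma^{\Z_p}$. The $T^b$ with $b\in\Z[\frac1p]\cap[0,1)$ form a topological $R$-basis, orthogonal at $x$, respectively at each $x_t$.

By the stability theorem of Grauert--Remmert, a finite extension $K'|K$ has $\O_{K'}$ free over $\O_K$. If $T'$ is a coordinate for $K'$, the valuation of the different is $\delta=-\log|d\log T/d\log T'|$ \cite{CTT}.

\subsection{Lengths}
There is a length function $\lambda$ on $\O_K$-modules with values in $[0,\infty]$ and $\lambda(\O_K/\varpi^a)=a$. It is additive in exact sequences, commutes with filtered unions and vanishes on almost zero modules \cite[\S2.6]{Tem}. Restriction of scalars from a finite extension multiplies it by the degree.

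For a bounded operator $U$ on a normed $K$-space $M$, put
\[\lambda_a(U):=\lambda\big((\varpi^aUM^\circ+M^\circ)/M^\circ\big).\]
Suppose that $M$ has a finite orthonormal basis, and let $p^{e_1}\geq p^{e_2}\geq\cdots$ be the singular values of $U$. Then
\begin{equation}\label{eq:sing}
\lambda_a(U)=\sum_i\max(e_i-a,0)=\max_{j\geq0}\big(\log\|\textstyle\bigwedge^jU\|-ja\big).
\end{equation}
If $u\colon M'\to M$ and $v\colon M\to M'$ satisfy $\|u\|\|v\|\leq p^\eps$, then
\begin{equation}\label{eq:ideal}
\lambda_{a+\eps}(vUu)\leq\lambda_a(U),
\end{equation}
because the module on the left is a subquotient of the one on the right.

The function $a\mapsto\lambda_a(U)$ is non-increasing. It is convex, hence continuous, on any open interval where it is finite. Indeed, for any module $N$ and $b>0$, the length of $\varpi^aN/\varpi^{a+b}N$ is non-increasing in $a$.

\subsection{The canonical Higgs field}
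Let $\LL$ be a $\Z_p$-local system of rank $r$, defined on an affinoid domain containing $x$, respectively on the annulus. Put $L=\LL/p$ and
\[M^\circ=(\LL\otimes\widehat\O^+)(R_\infty),\qquad M=M^\circ[\tfrac1p],\qquad D=\gamma-1.\]
In Setup \ref{s:point} this means $M=(\LL\otimes\KK)^H$, where $H$ is the absolute Galois group of $K_\infty$. The group $\Gamma$ acts by isometries. By almost purity (see \cite[\S4]{Sch}), the natural maps
\begin{equation}\label{eq:almost}
M^\circ/DM^\circ\to H^1(\LL\otimes\widehat\O^+),\qquad M^\circ/(D,\varpi^a)M^\circ\to H^1(L\otimes\O^+/\varpi^a)
\end{equation}
are almost isomorphisms for $0<a\leq1$. We also use the following known facts.

\begin{proposition}\label{p:sen}
\begin{enumerate}
\item For $m\gg0$ there is a free $\Gamma$-stable $R_m$-module $M_m\subseteq M$ with $M=M_m\otimes_{R_m}R_\infty$. There is $\theta\in\operatorname{End}_{R_m}(M_m)$ such that $\gamma^{p^n}=\exp(p^n\theta)$ on $M_n:=M_m\otimes_{R_m}R_n$ for $n\gg0$.
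\item The characteristic polynomial of $\theta$ has coefficients in $R$. Up to sign, $\theta\otimes d\log T$ is the canonical Higgs field $\theta_\LL$. The latter does not depend on $T$ and is compatible with pullback and tensor products.
\end{enumerate}
\end{proposition}

Part (1) is Tate--Sen decompletion \cite[\S3.2]{BC}, whose normalised traces are the projections for the basis $T^b$. The canonical Higgs field is due to Rodr\'iguez Camargo \cite{RC} and the Hitchin fibration to Heuer \cite{Heu}. Their description in toric charts can be found in \cite[\S3]{AHLB}.

\begin{lemma}\label{l:lift}
Every $\F_p$-local system on a smooth affinoid curve $W$ lifts to a $\Z_p$-local system, and so does every short exact sequence of such. In either Setup we can arrange that $\det\theta\neq0$.
\end{lemma}
\begin{proof}
The obstructions lie in groups $H^2(W,L')$, where $L'$ is an $\F_p$-local system. These vanish. Indeed, a cover of degree prime to $p$ makes $L'$ unipotent, and $H^2(-,\mu_p)$ vanishes on affinoid curves over $C$ \cite[\S6]{Ber}. Twisting by the character $\gamma\mapsto z\in1+p^2\Z_p$ adds the $p$-adic logarithm of $z$ to $\theta$. All but finitely many $z$ therefore give $\det\theta\neq0$.
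\end{proof}

\section{The conductor: pointwise case}
Throughout this section we work in Setup \ref{s:point}, and all lifts satisfy $\det\theta\neq0$.

\subsection{Reduction to finite level}
Let $D_n$ be the restriction of $D$ to $M_n$, regarded as a $K$-linear map. After extending scalars from $K$ to $K_n$, the space $M_n$ becomes a sum of $p^n$ spaces that $\gamma$ permutes cyclically. Hence $\det_KD_n=\pm\det_{K_n}(\gamma^{p^n}-1)$, and so
\begin{equation}\label{eq:det}
\log|\det D_n|=\log|\det\theta|-rn\qquad\text{for }n\gg0 .
\end{equation}

\begin{definition}
An \emph{$\eps$-presentation} consists of $K_m$-linear maps $u\colon K_m^q\to M_m$ and $v\colon M_m\to K_m^q$, for some $m$ and $q$, with $uv=1$, whose extensions to $K_\infty$ satisfy $\|u\|\leq1$ and $\|v\|\leq p^\eps$. For $n\geq m$ we put $U_n:=vD_n^{-1}u$, a $K$-linear operator on $K_n^q$.
\end{definition}

Presentations exist for every $\eps>0$: take a nearly orthonormal basis of $M$ and approximate it by elements of some $M_m$. We always assume $\eps<1$.

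\begin{lemma}\label{l:finite}
The operator $D$ has a bounded inverse on $M$. Given an $\eps$-presentation, we have for $n\gg0$ and all $a\geq3\eps$
\[\lambda_{a+\eps}(D^{-1})\leq\lambda_a(U_n)\leq\lambda_{a-\eps}(D^{-1}).\]
\end{lemma}
\begin{proof}
The norm $\|z\|':=\|vz\|$ lies between $\|z\|$ and $p^\eps\|z\|$. It makes $M$ the completed orthogonal sum of the $\Gamma$-stable spaces $T^bM_m$ with $b\in\Z[\frac1p]\cap[0,p^{-m})$. Write $M=M_n\oplus M_n^\perp$, where $M_n^\perp$ collects the terms with $b\notin p^{-n}\Z$.

Fix $s\geq m$ with $\|\gamma^{p^s}-1\|'\leq p^{-1}$ on $M_m$. On $T^bM_m$ the element $\gamma^{p^s}$ then acts modulo $p$ as a root of unity $\zeta_b$. For $n\gg s$, all terms of $M_n^\perp$ have $|\zeta_b-1|\geq p^{-\eps}$. So $\gamma^{p^s}-1$ is invertible on $M_n^\perp$, and its inverse has norm at most $p^{2\eps}$ for the original norm. The same holds for
\[D^{-1}=(1+\gamma+\dots+\gamma^{p^s-1})(\gamma^{p^s}-1)^{-1}.\]
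Together with \eqref{eq:det}, this shows that $D$ is invertible.

The operator $U=vD^{-1}u$ on $K_\infty^q$ is thus the orthogonal sum of $U_n$ and an operator of norm at most $p^{3\eps}$. Hence $\lambda_a(U)=\lambda_a(U_n)$. Now apply \eqref{eq:ideal} to $U=vD^{-1}u$ and to $D^{-1}=uUv$.
\end{proof}

It follows that $\lambda_a(D^{-1})$ is finite and continuous for $a>0$. By \eqref{eq:sing} it is a pointwise limit of convex functions with integer slopes, so it is piecewise linear with integer slopes. Put
\[\Phi_a(\LL):=\lambda_a(D^{-1})+\log|\det\theta| .\]
Since $D^{-1}M^\circ/M^\circ\cong M^\circ/DM^\circ$, the right side of \eqref{eq:def} equals $\Phi_1(\LL)+r$. Lemma \ref{l:finite} and \eqref{eq:det} give, for $a\geq3\eps$ and $n\gg0$,
\begin{equation}\label{eq:sandwich}
\Phi_{a+\eps}(\LL)\leq\log|\det D_n|+\lambda_a(U_n)+rn\leq\Phi_{a-\eps}(\LL).
\end{equation}

\subsection{Independence of the lift}
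The point is that for $a<1$, the middle term of \eqref{eq:sandwich} can be read off modulo $p$.

\begin{theorem}\label{t:indep}
For $0<a\leq1$, the number $\Phi_a(\LL)$ depends only on $L$, and $\Phi_{a/p}(\LL)=\Phi_a(\LL)+r$. In particular, $\sw_x(L)$ is well defined and Theorem \ref{t:B} holds.
\end{theorem}
\begin{proof}
By continuity we may assume $a<1$. Let $\eps>0$ satisfy $3\eps\leq a\leq1-2\eps$.

\emph{Step 1: a frame depending only on $L$.} By almost purity, $(L\otimes\KK^\flat)^H$ has a basis whose matrix $Y_0\in\mathrm{GL}_r(\KK^\flat)$ satisfies $\|Y_0\|\leq1$ and $\|Y_0^{-1}\|\leq p^{\eps/2}$. Put $Y^\flat=\varpi^{\eps/2}Y_0$, and let $c^\flat$ be the matrix of $\gamma$ in this basis. Let
\[B\in M_r(\O_{K_\infty}/\varpi^{a+\eps})\]
be the reduction of $\varpi^\eps c^\flat$. Its entries lie in $\O_{K_n}/\varpi^{a+\eps}$ for $n\gg0$. Define
\[E_n:=rp^n\eps-\lambda\Big(\operatorname{coker}\big(B\gamma-\varpi^\eps\text{ on }(\O_{K_n}/\varpi^{a+\eps})^r\big)\Big).\]
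No lift has been used so far.

\emph{Step 2: comparison with a lift.} As $H^1(H,\LL\otimes\O_\KK)$ is almost zero, the columns of $Y^\flat\bmod p$ lift to $M^\circ$. By density we can choose the lifts in some $M_m$. Their matrix $Y$ satisfies $\|Y\|\leq1$ and $\|Y^{-1}\|\leq p^\eps$, and
\[\varpi^\eps Y^{-1}\equiv\varpi^\eps(Y^\flat)^{-1}\pmod{\varpi^{1-\eps}}.\]
So $Y$ is an $\eps$-presentation with $q=r$. The matrix $c$ of $\gamma$ in the basis $Y$ satisfies $\varpi^\eps c\equiv B$ modulo $\varpi^{a+\eps}$.

Let $p^{e_i}$ be the $rp^n$ singular values of $U_n=(c\gamma-1)^{-1}$. The elementary divisors of $\varpi^\eps(c\gamma-1)$ are the $\varpi^{e_i+\eps}$. Therefore
\[E_n=-\sum_i\min(e_i,a)=\log|\det D_n|+\lambda_a(U_n).\]
By \eqref{eq:sandwich} we obtain, for $n\gg0$,
\begin{equation}\label{eq:E}
\Phi_{a+\eps}(\LL)\leq E_n+rn\leq\Phi_{a-\eps}(\LL).
\end{equation}
Any two lifts thus satisfy $\Phi_{a+\eps}(\LL)\leq\Phi_{a-\eps}(\LL')$. Letting $\eps\to0$ proves the first claim.

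\emph{Step 3: Frobenius.} Since $L$ is defined over $\F_p$, we can repeat the construction with $(\varphi^{-1}Y_0,\eps/p,a/p)$ in place of $(Y_0,\eps,a)$, where $\varphi$ is the Frobenius. This replaces $B$ by $\varphi^{-1}B$. Call the resulting numbers $E'_n$, and put $b=a+\eps$.

The ring $\O_K/p$ is a localisation of an \'etale $(\O_C/p)[T^{\pm1}]$-algebra. Hence Frobenius gives $\Gamma$-equivariant isomorphisms
\[\O_{K_{n+1}}/\varpi^{b/p}\xrightarrow{\ \sim\ }\O_{K_n}/\varpi^b\qquad(n\geq0).\]
They identify the cokernel defining $E'_{n+1}$ with the one defining $E_n$, semilinearly over $\O_{K_1}/\varpi^{b/p}\cong\O_K/\varpi^b$. The $\O_{K_1}$-length of the first is thus $1/p$ times the $\O_K$-length of the second. As $[K_1:K]=p$, their $\O_K$-lengths agree, and $E'_{n+1}=E_n$. Comparing the two versions of \eqref{eq:E} and letting $\eps\to0$ gives $\Phi_{a/p}=\Phi_a+r$.

Finally, by \eqref{eq:almost} the module in Theorem \ref{t:B} has length $\lambda_{a/p}(D^{-1})-\lambda_a(D^{-1})$, which we have just shown to be $r$.
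\end{proof}

\subsection{Formal properties}

\begin{example}\label{e:jordan}
Let $L_r=\F_p[Z]/(Z-1)^r$, where the Galois group acts through $\Gamma$ and $\gamma$ acts by $Z$. Take the lift $\LL=\Z_p[Z]/(Z-z)^r$ with $z=1+p^2$. Then $\log|\det\theta|=-2r$. The module $M^\circ/DM^\circ$ has one summand $\O_K/(\zeta z-1)^r$ for each $p$-power root of unity $\zeta$. Summing the lengths gives
\[\sw_x(L_r)=r-1+\sum_{i\geq1}\max(r-p^i+p^{i-1},0).\]
In particular $\sw_x(\F_p)=0$. For $r=p^n$ we get $np^n$, the valuation of the discriminant of $K_n|K$.
\end{example}

\begin{proposition}\label{p:properties}
Assertions (1)--(3) of Theorem \ref{t:A} hold.
\end{proposition}
\begin{proof}
For (2), lift the sequence by Lemma \ref{l:lift}. The lattices $M^\circ$ form an almost exact sequence and $D$ is injective, so the modules $N=M^\circ/DM^\circ$ form an almost exact sequence. Hence $\lambda(pN)\geq\lambda(pN')+\lambda(pN'')$, while $\det\theta$ is multiplicative. For a split sequence we take a split lift and get equality.

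For (1), note that a finite unramified extension $K'|K$ does not change the conductor. Indeed, $T$ remains a coordinate, and $M^\circ$ is replaced by $M^\circ\otimes_{\O_K}\O_{K'}$ by \'etale descent. As $|K^\times|$ is divisible, the inertia group is pro-$p$. So $L$ becomes unipotent over some such $K'$, and it becomes trivial if it is unramified. Now use (2) and $\sw_x(\F_p)=0$.

For (3), let $W$ be a small affinoid neighbourhood of $x$. Lift $L$ to $\LL$ on $f^{-1}(W)$, and twist by a character of $\Gamma$ so that $f_*\LL$ has $\det\theta\neq0$. By Shapiro's lemma,
\[\lambda\big(pH^1(K,f_*\LL\otimes\O_\KK)\big)=\sum_{y\mapsto x}n_y\,\lambda_{\O_{K_y}}\big(pH^1(K_y,\LL\otimes\O_\KK)\big).\]
\'Etale locally $f_*\LL$ is a direct sum. Hence $\det\theta_{f_*\LL}/(d\log T)^r$ is the norm of $\det\theta_\LL/(d\log T)^r$. Since $\log|d\log T|_y=-\delta_y$, this gives
\[\log|\det\theta_{f_*\LL}|_x=\sum_{y\mapsto x}n_y\big(\log|\det\theta_\LL|_y+r\delta_y\big).\]
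Adding the two formulas and the ranks proves the claim.
\end{proof}

\section{The conductor: case of annuli}
We now work in Setup \ref{s:annulus}, on a closed subannulus of $A$. We fix one lift $\LL$ with $\det\theta\neq0$ in $R$. Then $\det\theta$ is non-zero at every $x_t$, and we write $\Phi_a(t)$ for $\Phi_a(\LL)$ at $x_t$.

\subsection{Convexity}

\begin{lemma}\label{l:global}
For every $\eps>0$ there are $R_m$-linear maps $u\colon R_m^q\to M_m$ and $v\colon M_m\to R_m^q$ that form an $\eps$-presentation at every $x_t$.
\end{lemma}
\begin{proof}
Put $\eta=\eps/3$. Let $S|R_\infty$ be a finite \'etale $G$-torsor trivialising $L$. By almost purity there are $a_i,b_i,z\in S^\circ$ with $\operatorname{tr}z=\varpi^\eta$ such that $\sum_ia_i\,g(b_i)$ equals $\varpi^\eta$ for $g=1$ and $0$ otherwise.

Over $S$, lift $\varpi^\eta$ times a constant basis of $L$ to sections $s_1,\dots,s_r$ of $\LL\otimes\widehat\O^+$. They form a basis of $M\otimes S$, and the dual basis has supremum norm at most $p^\eta$. Expanding the traces shows that
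\[\sum_{i,l}\operatorname{tr}(za_is_l)\otimes\operatorname{tr}(b_is_l^*)=\varpi^{2\eta}\cdot\mathrm{id}_M .\]
This gives maps $u,v$ over $R_\infty$ with $uv=1$ and the required bounds at every point. Approximate them by maps defined over some $R_m$. Then $uv$ is close to the identity, so it is an automorphism of $M_m$ and an isometry at every point. Replace $v$ by $v(uv)^{-1}$.
\end{proof}

Given such $u,v$, regard $U_n=vD_n^{-1}u$ as a matrix over the fraction field of $R$, using the basis of $R_n^q$ given by the monomials $T^b$. These basis vectors are orthogonal at every $x_t$, and their logarithmic norms are linear in $t$. By Cramer's rule for exterior powers,
\begin{equation}\label{eq:cramer}
\det D_n\cdot\textstyle\bigwedge^jU_n\quad\text{has entries in $R$ for all $j$.}
\end{equation}
Put
\[G_{n,a}(t):=\log|\det D_n|_t+\lambda_a(U_n\text{ at }x_t)=\max_j\big(\log\|\det D_n\cdot\textstyle\bigwedge^jU_n\|_t-ja\big).\]

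\begin{theorem}\label{t:convex}
For every $a>0$ the function $t\mapsto\Phi_a(t)$ is convex. In particular, $t\mapsto\sw_{x_t}(L)$ is convex. If $L$ extends to the disc bounded by the annulus, it is also non-decreasing.
\end{theorem}
\begin{proof}
For $F\in R$, the function $\log|F|_t$ is convex. By \eqref{eq:cramer}, $G_{n,a}$ is a maximum of such functions plus affine ones, so it is convex. At any three given values of $t$, \eqref{eq:sandwich} places $G_{n,a}(t)+rn$ between $\Phi_{a+\eps}(t)$ and $\Phi_{a-\eps}(t)$ for $n\gg0$. Letting $\eps\to0$ proves convexity.

On a disc, $L$ is trivial near the origin. The conductor then vanishes for $t\ll0$, and a convex function with this property is non-decreasing.
\end{proof}

\subsection{The Grothendieck--Ogg--Shafarevich inequality}
We first pass from linear independence over $\F_p$ to linear independence over $\O_C$.

\begin{lemma}\label{l:descent}
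Let $\alpha_1,\dots,\alpha_h\in H^1(K,L)$ be linearly independent modulo additive classes, and let $c_i\in\O_C$ with $\max|c_i|=1$. Then $\sum c_i\alpha_i\in H^1(K,L\otimes\O_\KK/p)$ is not killed by $\varpi^b$ for any $b<1$.
\end{lemma}
\begin{proof}
Let $\mathcal H=H^1(K,L\otimes\O_{\KK^\flat})$ and $\mathcal N=\mathfrak m_{C^\flat}\mathcal H+\mathcal H_{\mathrm{tors}}$. Frobenius acts bijectively on both modules and fixes the $\alpha_i$. The module $\mathcal H/\varpi$ embeds into $H^1(K,L\otimes\O_\KK/p)$. An element of $\mathcal H$ whose image is killed by $\varpi^b$ with $b<1$ therefore lies in $\mathcal N$.

The tuples $c\in\O_{C^\flat}^h$ with $\sum c_i\alpha_i\in\mathcal N$ form the preimage of a Frobenius-stable subspace of $k^h$. If this subspace is non-zero, it has a non-zero $\F_p$-point. So a non-trivial $\F_p$-combination $\alpha$ of the $\alpha_i$ can be written as $\varpi^sz+\tau$ with $s>0$ and $\varpi^N\tau=0$. Applying $\varphi^{-l}$ replaces $s,N$ by $s/p^l,N/p^l$ and fixes $\alpha$. For $l\gg0$ we get $\varpi^b\alpha\in\varpi\mathcal H$ with $b=1-s/p^l$. Thus $\alpha$ is additive, a contradiction.
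\end{proof}

\begin{theorem}\label{t:GOS}
The inequality of Theorem \ref{t:C} holds.
\end{theorem}
\begin{proof}
We may assume $t=0$. Let $\alpha_1,\dots,\alpha_h\in H^1(A,L)$ be independent in $H^1(A,L)^\mult_{x_0}$. We work on a closed subannulus $-\delta\leq\log|T|\leq\delta$. Norms without a subscript are taken at $x_0$, where the residue field of $K$ is $k(T)$. The idea is to produce entries of \eqref{eq:cramer} whose reductions have large degree.

\emph{Step 1: a gap in the singular values.} Choose $\eta>0$ small, so that $a\mapsto\lambda_a(D^{-1})$ at $x_0$ is linear on $[1-4\eta,1]$, say of slope $-j$. Convexity and Theorem \ref{t:indep} give
\begin{equation}\label{eq:j}
j(1-\tfrac1p)\leq\lambda_{1/p}(D^{-1})-\lambda_1(D^{-1})=r .
\end{equation}
Put $a=1-2\eta$. Take $\eps$ small, with $(j+1)\eps<\eta$, and take $u,v$ as in Lemma \ref{l:global}. Let $n\gg0$ and $U=U_n$. By Lemma \ref{l:finite} and \eqref{eq:sing}, if $\eps$ is small enough then exactly $j$ singular values of $U$ are at least $p^{1-\eta}$, and all others are at most $p^{1-3\eta}$.

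Write a singular value decomposition
\[U=\sum_i\varpi^{-e_i}f_i\otimes g_i,\]
with $(f_i)$ an orthonormal $K$-basis of $K_n^q$ and $(g_i)$ one of its dual. Put $g=(g_1,\dots,g_j)\colon K_n^q\to K^j$.

\emph{Step 2: the classes are detected by $g$.} By \eqref{eq:almost} and density, the image of $\varpi^\eps\alpha_i$ is represented by an element $m_i\in M^\circ\cap M_n$ for $n\gg0$. Let $m=\sum c_im_i$ with $\max|c_i|=1$, and let $w=vm$. We claim that
\begin{equation}\label{eq:detect}
\|gw\|\geq p^{-\eps}.
\end{equation}
Decompose $w=w'+w''$ orthogonally, with $\|w'\|=\|gw\|$ and $gw''=0$. Since $uU=D^{-1}u$, we have
\[m=uw'+D(uUw''),\qquad\|uUw''\|\leq p^{1-3\eta+\eps}<p^{1-\eps}.\]
If \eqref{eq:detect} failed, then $\varpi^bm$ would lie in $pM^\circ+DM^\circ$ at $x_0$ for some $b<1-\eps$. This contradicts Lemma \ref{l:descent}.

By partial fractions, $K$ has an orthonormal topological basis over $C$. So finite-dimensional $C$-subspaces of $K^j$ have orthonormal bases. By \eqref{eq:detect} we can thus find $C$-combinations $w_1,\dots,w_h\in R_n^q$ of the $vm_i$ with two properties:
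\begin{itemize}
\item $\|w_i\|_t\leq p^{2\eps}$ for all $t\in[-\delta,\delta]$;
\item the $gw_i$ have norm $1$, and their reductions are $k$-linearly independent in $k(T)^j$.
\end{itemize}

\emph{Step 3: Pl\"ucker coordinates.} These reductions generate a vector bundle $\mathcal Q\subseteq k(T)^j$ on $\mathbb P^1_k$, say of rank $j'\leq j$ and degree $d$. It is globally generated, so
\[h\leq h^0(\mathcal Q)=d+j'.\]
Choose $j-j'$ monomial basis vectors $y_l$ of $R_n^q$ whose images complete $\mathcal Q\otimes k(T)$ to $k(T)^j$. For $I\subseteq\{1,\dots,h\}$ of size $j'$, put
\[w_I=\bigwedge_{i\in I}w_i\wedge\bigwedge_ly_l,\qquad P_I=(\textstyle\bigwedge^jg)(w_I)\in\O_K .\]
The reductions of the $P_I$ are proportional to the Pl\"ucker coordinates of $\mathcal Q$. So they define a map of degree $d$ from $\mathbb P^1_k$ to a projective space.

Choose a monomial coordinate $\ell$ on $\bigwedge^j_RR_n^q$ with $|\ell(f_1\wedge\dots\wedge f_j)|=1$, and put
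\[F_I=\det D_n\cdot\ell\big((\textstyle\bigwedge^jU)w_I\big),\qquad\kappa=\det D_n\cdot\varpi^{-(e_1+\dots+e_j)}\,\ell(f_1\wedge\dots\wedge f_j).\]
Then $F_I\in R$ by \eqref{eq:cramer}, and $\log|\kappa|=G_{n,a}(0)+ja$. The gap from Step 1 gives
\[|F_I/\kappa-P_I|\leq p^{2j\eps-2\eta}<1 .\]
After division by a constant of absolute value $|\kappa|$, the $F_I$ therefore reduce to Laurent polynomials that define a map of degree $d$. The largest and smallest exponents occurring in them differ by at least $d$. Consequently
\begin{equation}\label{eq:growth}
\max_I\log|F_I|_\delta+\max_I\log|F_I|_{-\delta}\geq2\log|\kappa|+\delta d .
\end{equation}

\emph{Step 4: conclusion.} The logarithmic norms of $\ell$ and of the $y_l$ are linear in $t$. So there is a constant $\beta$, independent of $I$, with
\[\log|F_I|_t\leq G_{n,a}(t)+ja+2j\eps+\beta t .\]
Combining this with \eqref{eq:growth} and \eqref{eq:sandwich} yields
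\[\Phi_{a-\eps}(\delta)+\Phi_{a-\eps}(-\delta)-2\Phi_{a+\eps}(0)\geq\delta(h-j)-4j\eps .\]
Let $\eps\to0$ and then $\eta\to0$, which does not change $j$. Using \eqref{eq:j}, we find
\[h\leq\frac{s(\delta)+s(-\delta)-2s(0)}{\delta}+\frac p{p-1}\,r .\]
The theorem follows as $\delta\to0$.
\end{proof}

\section{Applications to proper curves}\label{s:curves}
Let $X$ be smooth, proper and connected. Let $\Sigma$ be the skeleton of a semistable model, chosen to have at least one edge and no loops. For a vertex $x$, let $S_x$ be the set of edges at $x$. Let $W_x$ be the preimage of the open star of $x$ under the retraction $X\to\Sigma$. We write $\partial_s$ for the outgoing slope in a direction $s$.

\begin{theorem}\label{t:curves}
There is a constant $c=c(X,\Sigma)$ such that the following hold for every $\F_p$-local system $L$ of rank $r$ on $X$.
\begin{enumerate}
\item The function $\sw(L)$ is continuous on $\Sigma$ and convex on each edge.
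\item At each vertex $x$,
\[\dim_{\F_p}H^1(W_x,L)^\mult_x\leq\sum_{s\in S_x}\partial_s\sw(L)+cr .\]
\item For all $x,y\in\Sigma$ we have $|\sw_x(L)-\sw_y(L)|\leq cr$.
\end{enumerate}
\end{theorem}
\begin{proof}
Convexity on open edges is Theorem \ref{t:convex}. At a vertex $x$, we reduce to the case of a disc by a finite \'etale map.

\emph{Step 1: the map.} Let $Z$ be the smooth proper residue curve at $x$, and regard $S_x$ as a subset of $Z(k)$. By Abhyankar's trick there is a finite map $\bar f\colon Z\to\mathbb P^1_k$, \'etale over $\mathbb A^1_k$, whose set of poles $S$ contains $S_x$. Namely, start with any separable map. Compose it with a separable additive polynomial that sends its branch points and the image of $S_x$ into $\{0,\infty\}$, and then with $z\mapsto z^p+z^{-1}$.

Let $n_s$ be the pole order at $s\in S$. Adding the $p$-th power of a function with a single pole of high order increases any one $n_s$ and changes neither $S$ nor the other orders. In particular we may assume $\deg\bar f>2g(Z)-2$.

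Gluing discs to the annuli of $W_x$ embeds it into a proper curve with good reduction $Z$. By the degree condition and Riemann--Roch, $\bar f$ lifts to a finite map $f$ from this curve to $\mathbb P^1$. For small $\rho>0$, the map $f$ is \'etale over the disc $\log|T|<\rho$, and the preimage of this disc lies in $W_x$.

The point $x$ is the only point above $x_0$. For $0<t<\rho$ there is one point $y_s(t/n_s)$ above $x_t$ in each direction $s\in S$. It has local degree $n_s$ and distance $t/n_s$ from $x$. Theorem \ref{t:A}(3) gives
\begin{equation}\label{eq:push}
\sw_{x_t}(f_*L)-r\sw_{x_t}(f_*\F_p)=\sum_{s\in S}n_s\sw_{y_s(t/n_s)}(L)\qquad(0\leq t<\rho),
\end{equation}
where $y_s(0)=x$.

\emph{Step 2: continuity.} By convexity, $\sw_{y_s(t)}(L)$ has a limit $\sigma_s\in[0,\infty]$ as $t\to0$. The left side of \eqref{eq:push} is continuous at $0$ by Theorem \ref{t:convex}. Hence all $\sigma_s$ are finite and
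\[\sum_{s\in S}n_s\big(\sigma_s-\sw_x(L)\big)=0 .\]
Increasing a single $n_s$ and subtracting the two relations gives $\sigma_s=\sw_x(L)$. This proves (1).

\emph{Step 3: slopes.} Let $c_1$ be the right derivative of $\sw_{x_t}(f_*\F_p)$ at $0$. By \eqref{eq:push}, the right derivative of $\sw_{x_t}(f_*L)$ at $0$ is
\[\sum_{s\in S}\partial_s\sw(L)+c_1r .\]
In particular, all these slopes are finite. A direction $s\in S\setminus S_x$ points into a disc of $X$, so $\partial_s\sw(L)\leq0$ by Theorem \ref{t:convex}. By the same theorem, the left derivative of $\sw_{x_t}(f_*L)$ at $0$ is non-negative.

Let $A$ be the annulus $-\rho<\log|T|<\rho$. By Shapiro's lemma, $H^1(W_x,L)^\mult_x$ injects into $H^1(A,f_*L)^\mult_{x_0}$. Theorem \ref{t:GOS} now gives (2) with the constant $c_1+\frac p{p-1}\deg f$.

\emph{Step 4: oscillation.} The Laplacian of $\sw(L)$ on $\Sigma$ is a signed measure of total mass zero. It is non-negative on open edges, and by (2) it has mass at least $-cr$ at each vertex. If $\Sigma$ has $N$ vertices, its positive and negative parts thus have mass at most $Ncr$. Integrating over sublevel sets bounds all slopes by $Ncr$. After enlarging $c$, this gives (3).
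\end{proof}

Any two points of type $2$ lie on a common skeleton, so Corollary \ref{c:D} follows.

\end{document}
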